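# Effect of nonlinear dissipation of arbitrary strength on the homoclinic threshold of a driven two-well Modified Rayleigh–Duffing oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain a necessary and sufficient condition for primary homoclinic orbits in the driven two-well Modified Rayleigh–Duffing oscillator. It covers weak damping uniformly in the frequency Ω ≥ Ω₀, and damping of any strength at high frequency. For damping of size ε, the Melnikov threshold is correct below Ω ≈ (2/π) ln(1/ε) and fails above it: the critical forcing then grows linearly in Ω instead of exponentially. For arbitrary damping we prove an asymptotic formula for the exponentially small width of the homoclinic window. In the ordinary Rayleigh–Duffing oscillator its leading term is cubic in the forcing. We also prove that, with asymmetric damping, the window produces fractal basin boundaries.

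**Keywords:** two-well potential, modified Rayleigh–Duffing oscillator, Melnikov criterion, exponentially small splitting, basin boundaries.

## 1. Introduction

Cubic velocity damping is a basic mechanism of self-excited vibration. Together with a cubic restoring force it gives the Rayleigh–Duffing oscillator, which is used, for example, to model ship rolling. Miwadinou, Monwanou and Chabi Orou [1] considered the modified equation

$$\ddot x+\mu(1-\dot x^2)\dot x+\beta\dot x^2+k_1x\dot x+k_2x\dot x^2+(\gamma+\alpha\cos\Omega t)x+\lambda x^3=F\cos\Omega t. \tag{1}$$

Their small parameter is absorbed here into the damping coefficients.

Siewe Siewe, Cao and Sanjuán [2] applied the Melnikov method to the case $\beta=k_1=k_2=\alpha=0$. The criterion was extended to Eq. (1) in [1] and to a $\phi^6$ potential in [3]. These works take weak damping, weak forcing and a fixed frequency. They predict a critical amplitude of order $\Omega^{-1}e^{\pi\Omega/2}$ when $\gamma=-1$. Lenci and Rega [4] found from higher-order Melnikov functions that first-order predictions lose accuracy at large frequency. It is also known that fast vibration changes the effective damping of a nonlinear damper [5, 6].

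For rapidly forced dissipative loops, Fiedler and Scheurle [7] proved an exponentially small upper bound on the homoclinic parameter interval, and splitting for generic perturbations. Asymptotic formulas are available for Hamiltonian systems [8] and near a Hopf-zero point [9], and the homoclinic zone near a Bogdanov–Takens point is studied in [10]. In those three settings the limiting system is integrable. We know of no such formula for a strongly dissipative loop.

Our aim is to replace the criterion of [1] by one that requires neither small damping nor bounded frequency. Theorem 1 gives the position and width of the homoclinic window at high frequency, for damping of any size. Theorem 2 contains the Melnikov criterion and extends it uniformly in Ω. We use Lazutkin's method of continuing the separatrices to distance $1/\Omega$ from their complex singularities (see [8]), and, as in [7], we treat the homoclinic parameter as a function of the phase. The new point is that cubic damping makes all these singularities square-root branch points, at which the forcing is regular in a suitable chart.

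Section 2 describes the model and its averaged loop. Section 3 proves the two theorems. Section 4 derives the critical amplitudes and the fractal basins, and Section 5 concludes. The integrals are evaluated in Appendix A.

## 2. Description and analysis of the model

In the two-well case $\gamma<0<\lambda$, a scaling of $x$ and $t$ turns Eq. (1) into

$$\ddot x+b\dot x-\mu\dot x^3+\beta\dot x^2+k_1x\dot x+k_2x\dot x^2-x+x^3=(F-\alpha x)\cos\theta,\qquad\dot\theta=\Omega. \tag{2}$$

We treat the linear damping $b$ as a free parameter. Eq. (1) with $\gamma=-1$, $\lambda=1$ is the case $b=\mu$. Put

$$f=F/\Omega,\quad a=\alpha/\Omega,\quad \eta=|f|+|a|,\quad g(x)=f-ax,\quad q(x)=\beta+k_2x .$$

With $\dot x=y+g(x)\sin\theta$ and $z=(x,y)$, Eq. (2) becomes

$$\dot z=V(z)+W(z,\theta).$$

Here $W=O(\eta)$ is a polynomial in $z$ and $\sin\theta$ with zero mean. The averaged field $V$ is

$$\dot x=y,\qquad \dot y=\mu y^3-qy^2-ry+P, \tag{3}$$

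$$r=b+k_1x-\tfrac32\mu g^2,\qquad P=x-x^3-\tfrac12qg^2+\tfrac12ag .$$

We use the following hypothesis.

**(H)** $\mu\ne0$, the cubic $P$ has three simple real zeros $\xi_-<\xi_0<\xi_+$, and $27\mu^2(1+\frac12k_2a^2)+4k_2^3>0$.

The second condition says that the averaged potential still has two wells. The third is automatic for $k_2\ge0$.

### 2.1 The dissipative loop

For a homoclinic loop $\Gamma(u)=(x_h(u),y_h(u))$ of $V$, with $y_h(0)=0$, define

$$m(u)=\exp\Big(-\int_0^u\operatorname{div}V(\Gamma)\Big),\qquad I=\int_{\mathbb R}m\,y_h^2\,du>0 .$$

Measure the gap between the unstable and stable branches at $\Gamma(0)$ by the form $V\wedge dz$. Melnikov's formula for general planar fields [11] says that its derivative in $b$ is

$$\int_{\mathbb R}m\,V\wedge\partial_bV\,du=-I. \tag{4}$$

**Lemma 1.** *Under (H), for each well there is exactly one value $b=b_*^\pm$ at which the saddle $(\xi_0,0)$ has a loop surrounding that well alone. It depends analytically on the other parameters.*

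*Proof.* Reflecting $x$ and $t$ if necessary, consider the right well with $\mu<0$. Then $|y|$ cannot grow without bound while $x$ is bounded. By (H), the cubic part of $\dot y$ is negative on the closed first quadrant minus the origin. Hence the unstable branch cannot escape in $y>0$, and one of the following occurs:

- (A) while in $x>\xi_0$, it reaches the segment $(\xi_0,\xi_+)\times\{0\}$ or tends to $(\xi_+,0)$;
- (B) it first crosses $x=\xi_0$ with $y<0$;
- (C) it forms the required loop.

Conditions (A) and (B) are open in $b$. Indeed, the crossings are transverse, and if $(\xi_+,0)$ is approached without rotation it is a stable node.

For large positive $b$, on the curve $y=P(x)$, $\xi_0<x<\xi_+$, we have

$$\tfrac{d}{dt}(y-P)=P(\mu P^2-qP-r+1-P')<0 .$$

The branch starts below this curve and stays below it, so (A) holds. For large negative $b$, the same computation on $y=-P$ shows that the region $-P<y<0$ cannot be entered. This region contains the local stable branch, and $(\xi_+,0)$ is a source, so (B) holds. By connectedness (C) occurs.

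By (4), every loop value has (A) immediately above it and (B) immediately below it. There is therefore only one. Analyticity follows from the implicit function theorem. ∎

We fix one well and drop the sign ± when it is not needed.

### 2.2 Complex singularities of the loop

In the variable $p=1/y$,

$$V=p^{-1}\big[\partial_x+(-\mu+qp+rp^2-Pp^3)\partial_p\big],$$

$$W=g\sin\theta\,\partial_x-\Big[3\mu g\sin\theta+\big((a-2qg)\sin\theta-\tfrac32\mu g^2\cos2\theta\big)p+O(p^2)\Big]\partial_p .$$

Thus $W$ is holomorphic at $p=0$, and $pV$ is holomorphic and transverse to $p=0$. Let $X$ be the abscissa at which an integral curve of $V$ meets $p=0$, and let $s$ be the time measured from that point. Then

$$X=x+\frac p\mu+\frac{qp^2}{2\mu^2}+O(p^3),\qquad s=-\frac{p^2}{2\mu}+O(p^3).$$

Write $s=w^2$, with $p=\kappa w+O(w^2)$ and $\kappa^2=-2\mu$. Then $(X,w)$ is a holomorphic chart in which $V=(2w)^{-1}\partial_w$.

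For a function $J$ holomorphic in this chart, put $B^J=\partial_w(WJ)|_{w=0}$. Also put $Y=(Ww)|_{w=0}$. Using $g(x)=g(X)+ap/\mu+O(p^2)$, we find

$$B^X=\frac\kappa\mu\Big[-(qg+3a)\sin\theta+\frac32\mu g^2\cos2\theta\Big],\qquad Y=\frac32\kappa g\sin\theta, \tag{5}$$

with $q$ and $g$ evaluated at $X$.

**Lemma 2.** *Under (H), Γ is holomorphic in a maximal strip $|\operatorname{Im}u|<\rho$ with $0<\rho<\infty$. It has finitely many singularities $u_1,\dots,u_N$ on $\operatorname{Im}u=\rho$. Near each one it is given by $X=x_j$, $w^2=u-u_j$, for some $x_j\in\mathbb C$.*

*Proof.* For large $T$, Γ is holomorphic and bounded on each half-plane $\pm\operatorname{Re}u\ge T-1$, and has an imaginary period there. If it were entire, it would be bounded and hence constant. So $\rho<\infty$. This is the classical Liouville argument, as in [12].

Approach a singular point $u_*$ of the boundary vertically. We bound $x$ by an auxiliary function, a device familiar from the theory of movable singularities [13]. Let $\langle x\rangle=(1+|x|^2)^{1/2}$. Choose a smooth cutoff χ equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$, and set

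$$h=\mu x+\chi(|y|/\langle x\rangle)/y .$$

If $|y|\ge2\langle x\rangle$, then $|\dot h|=|qy^2+ry-P|/|y|^2\le C\langle x\rangle$. Otherwise $|\dot x|\le2\langle x\rangle$, $|\dot y|\le C\langle x\rangle^3$, and the cutoff term has gradient $O(\langle x\rangle^{-2})$. In both cases $|\dot h|\le C(1+|h|)$. By Gronwall's inequality, $x$ stays bounded.

Since $u_*$ is singular, $y\to\infty$, and $(x,p)$ accumulates at some point $(x_*,0)$. In the chart at that point every solution has $X$ and $w^2-u$ constant. This gives the stated form. The singularities are therefore isolated in a compact segment, and so finite in number. ∎

Powers of $u-u_j$ always denote principal branches in the lower half-plane. We put $q_j=q(x_j)$, $g_j=g(x_j)$ and

$$\kappa_j=\lim_{u\to u_j}\frac1{y_h(u)(u-u_j)^{1/2}},\qquad \ell_j=\lim_{u\to u_j}m(u)\dot y_h(u).$$

For complex $b$ near $b_*$, let $\Gamma_b^u$ and $\Gamma_b^s$ be the separatrices of $V$. Along $\Gamma_b^u$ choose holomorphic flow-box coordinates $(E,U)$ with

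$$VE=0,\quad VU=1,\quad (E,U)(\Gamma_b^u(u))=(0,u).$$

Normalize them so that $dE=m(y_h\,dy-\dot y_h\,dx)$ along Γ. The gap $D(b)=-E(\Gamma_b^s)$ then satisfies $D(b_*)=0$ and $D'(b_*)=-I$.

Near a singularity, $E$ and $U-s$ are holomorphic functions of $X$. Comparing coefficients of $dx$ gives

$$\frac{dE}{dX}(x_j)=-\ell_j\ne0. \tag{6}$$

## 3. Homoclinic chaos in the Modified Rayleigh–Duffing oscillator

### 3.1 The exact criterion

When $\eta/\Omega$ is small, the saddle continues to a hyperbolic periodic orbit. We call a homoclinic orbit to it *primary* if it stays in a fixed small neighbourhood of the loop and goes around it once.

**Proposition 3.** *Suppose that $V$ has a loop at $b=b_*$ which is holomorphic on $|\operatorname{Im}u|\le\rho'$. Fix $\Omega_0>0$. For $\Omega\ge\Omega_0$ and $\eta/\Omega$ small, there is a $2\pi$-periodic holomorphic function*

$$\Psi(\varphi)=b_*+O(\eta\Omega^{-2}),\qquad|\operatorname{Im}\varphi|\le\rho'\Omega, \tag{7}$$

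*with the following property. For $b$ in a fixed neighbourhood of $b_*$, primary homoclinic orbits correspond exactly to the real solutions of $\Psi(\varphi)=b$. Such an orbit is transverse if and only if $\Psi'(\varphi)\ne0$.*

*The function Ψ is real for real arguments and analytic in Ω. It is holomorphic in the other parameters, and (7) holds uniformly on a fixed complex neighbourhood of them, wherever $\eta/\Omega$ is small.*

We call the interval $[\min_{\mathbb R}\Psi,\max_{\mathbb R}\Psi]$ the *window* of the well.

*Proof.* Let $\partial^{-1}$ denote the zero-mean primitive in θ. For a function $J(z)$ with $VJ$ constant, define

$$J_1=-\partial^{-1}WJ,\qquad J_2=-\partial^{-1}(V+W)J_1,\qquad\tilde J=J+\Omega^{-1}J_1+\Omega^{-2}J_2 .$$

Under $\theta\mapsto\pi-\theta$, the field $W$ is even and $J_1$ is odd. So $(V+W)J_1$ has zero mean and $J_2$ is well defined. Along solutions we have the exact identity

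$$\frac{d\tilde J}{dt}=VJ+\Omega^{-2}(V+W)J_2. \tag{8}$$

Similarly, put $z_1=-\partial^{-1}W$, $z_2=\partial^{-1}[DV\,z_1-(V+W)z_1]$ and $\zeta=z+\Omega^{-1}z_1+\Omega^{-2}z_2$. On compact complex sets,

$$\dot\zeta=V(\zeta)+O(\eta\Omega^{-2}),\qquad\tilde J=J(\zeta)+O(\eta\Omega^{-2}). \tag{9}$$

We construct the local manifolds by the parameterization method [14]. In eigen-coordinates at the saddle, write $\dot\zeta=\Lambda\zeta+\mathcal N(\zeta,\theta)$ with $\Lambda=\operatorname{diag}(\nu^u,\nu^s)$. Seek $Z^u(u,\theta)=\sum_{n\ge0,\,k}Z_{nk}e^{n\nu u+ik\theta}$ such that

$$(n\nu+ik\Omega-\Lambda)Z_{nk}=[\mathcal N(Z^u,\theta)]_{nk}.$$

Fix the unstable component of $Z_{10}$ at its value for $\Gamma_b^u$, and use its equation to determine ν. All other divisors are bounded below by $c(1+n)$, uniformly in $\Omega\ge\Omega_0$. For small δ and $\eta\Omega^{-2}\le\delta^2$, these equations define a contraction near the linear solution in the norm $\sum|Z_{nk}|\delta^ne^{|k|}+\delta|\nu-\nu^u|$.

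Thus $Z^u(t,\Omega t+\varphi)$ is a solution on the unstable manifold. In the coordinates ζ, it differs from $\Gamma_b^u(t)$ by $O(\eta\Omega^{-2})$ on compact subsets of $\operatorname{Re}t\le-T+1$. The stable manifold is treated in the same way.

Continue $Z^u$ by the flow along horizontal lines, with θ real, up to $T\le\operatorname{Re}u\le T+1$. There the stable manifold is a holomorphic graph

$$\tilde E=-D(b)+e^s(\tilde U,\theta),\qquad e^s=O(\eta\Omega^{-2}).$$

Define

$$G(u,\theta,b)=\big[\tilde E+D(b)-e^s(\tilde U,\theta)\big]_{Z^u(u,\theta)}. \tag{10}$$

By (8) and (9), $G=D(b)+O(\eta\Omega^{-2})$ for $|\operatorname{Im}u|\le\rho'$. Rouché's theorem gives a unique zero in $b$, which is simple and holomorphic in $u$ and the parameters.

Both manifolds are invariant, so this zero is unchanged by $(u,\theta)\mapsto(u+t,\theta+\Omega t)$. It is therefore a periodic function Ψ of $\varphi=\theta-\Omega u$. Finally, $G$ equals $b-\Psi(\varphi)$ times a nonvanishing factor, which gives the claims about intersection and transversality. ∎

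### 3.2 Dissipation of arbitrary strength

**Theorem 1.** *Assume (H). As $\Omega\to\infty$,*

$$\Psi(\varphi)=\Psi_0+2\operatorname{Re}(\Psi_1e^{i\varphi})+O(e^{-2\rho\Omega})\quad\text{in }C^2(\mathbb R),$$

*where $\Psi_0=b_*+O(\Omega^{-2})$ and*

$$\Psi_1=-\frac1I\sum_{j=1}^N\ell_je^{i\Omega u_j}\left[\frac{\sqrt\pi\,e^{i\pi/4}(q_jg_j+3a)}{\kappa_j\,\Omega^{3/2}}+\frac{9\pi\mu\,g_j^3}{8\sqrt2\,\Omega^2}\right]+O\!\left(\frac{\ln\Omega}{\Omega^{5/2}}\,e^{-\rho\Omega}\right). \tag{11}$$

*In particular, the window has width $4|\Psi_1|+O(e^{-2\rho\Omega})$.*

*The estimates are locally uniform in $(\mu,\beta,k_1,k_2,f,a)$, provided the $u_j$ are continued analytically and ρ is taken to be $\min_j\operatorname{Im}u_j$. They therefore also cover a fixed parametric amplitude α.*

*Proof.* Let $|b-b_*|\le c/\Omega$, with $c$ so small that the singularities $u_j(b)$ of $\Gamma_b^u$ lie within $1/(2\Omega)$ of $u_j$. Follow the solution $Z^u(t,\theta)$, with $\theta=\Omega t+\varphi$ real, along a horizontal segment at height $0\le\operatorname{Im}t\le\rho-1/\Omega$.

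Surround each $u_j$ by a small fixed disc, and in it put $s_0=t-u_j(b)$. Then $|s_0|\ge1/(2\Omega)$, and

$$\int|s_0|^{-n}|dt|=O(\Omega^{n-1})\quad(n>1),\qquad\int|s_0|^{-1}|dt|=O(\ln\Omega). \tag{12}$$

*Step 1: singular terms.* Let $J$ be one of $E,U,X,s$. Since $W$ is holomorphic in $(X,w)$, so is $J_1$. Hence $J_2-\partial^{-2}B^J/(2w)$ is holomorphic, and

$$(V+W)J_2=-\frac{\partial^{-2}B^J}{4w^3}-\frac{Y\,\partial^{-2}B^J}{2w^2}+\frac{H^J(X,w,\theta)}w, \tag{13}$$

with $H^J$ holomorphic. For $J=s$ we have $B^s=2Y$, and

$$s=\tilde s+\frac{2w\,\partial^{-1}Y}\Omega-\frac{\partial^{-2}Y}{\Omega^2w}+O\Big(\frac{|w|^2}\Omega+\frac1{\Omega^2}\Big). \tag{14}$$

*Step 2: passage below the singularities.* At $\operatorname{Re}t=-T$, both $\tilde E$ and $\tilde U-t$ are $O(\Omega^{-2})$. By (8), they change by $O(\Omega^{-2})$ outside the discs.

Suppose they are $O(\Omega^{-3/2})$ on entering a disc. By (6) and (9), so are $\tilde X-x_j(b)$ and $\tilde s-s_0$. As long as the solution stays in the chart and $|s-s_0|\le|s_0|/2$, Eqs. (8), (12) and (13) show that all four quantities remain $O(\Omega^{-3/2})$. With (14) this gives

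$$X-x_j(b)=O(\Omega^{-1}),\qquad|s-s_0|\le C\Omega^{-1}|s_0|^{1/2}\le C'\Omega^{-1/2}|s_0|. \tag{15}$$

For large Ω these bounds are stronger than those assumed, so they hold throughout the disc.

By induction over the discs, $G=D(b)+O(\Omega^{-3/2})$. Rouché's theorem on $|b-b_*|=c/\Omega$ now continues Ψ holomorphically, with

$$\Psi=b_*+O(\Omega^{-3/2}),\qquad1-\rho\Omega\le\operatorname{Im}\varphi\le0. \tag{16}$$

Its Fourier coefficients therefore satisfy $|\Psi_k|\le C\Omega^{-3/2}e^{k(1-\rho\Omega)}$ for $k\ge1$. Together with (7), this proves everything except (11). From now on $\operatorname{Im}\varphi=1-\rho\Omega$.

*Step 3: leading order.* Put $\tau=\Omega s_0$ and $\theta_j=\varphi+\Omega u_j(b)$, so that $\theta=\theta_j+\tau$. Let $B^J_k$ and $Y_k$ denote Fourier coefficients at $X=x_j(b)$. By (12), (13), (15) and (A.1), the increment of $\tilde J-tVJ$ across the $j$-th disc is, up to $O(\Omega^{-2}\ln\Omega)$,

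$$-\frac{\Omega^{-3/2}}4\int\tau^{-3/2}\partial^{-2}B^J\,d\tau=\Omega^{-3/2}\sqrt\pi\,e^{3\pi i/4}\sum_{k\ge1}k^{-3/2}B_k^Je^{ik\theta_j}. \tag{17}$$

Summing for $J=E$, we obtain

$$G=D(b)+\Omega^{-3/2}G_1(\varphi,b)+R,\qquad R=O(\Omega^{-2}\ln\Omega). \tag{18}$$

Here $G_1$ and $R$ are holomorphic in $b$. The function $G_1$ is bounded and contains only positive harmonics of φ.

*Step 4: the first harmonic of $R$ at $b=b_*$.* The end points contribute a constant plus $O(\Omega^{-3})$. Indeed, at $\operatorname{Re}u=-T$ the function $\Phi=\tilde E(Z^u,\theta)$ is $O(\Omega^{-2})$, and so is $(\partial_u+\Omega\partial_\theta)\Phi$. Cauchy's estimate in $u$ then gives $\partial_\theta\Phi=O(\Omega^{-3})$. The same argument applies to $e^s$.

Let $\sigma_j$ be the value of $\tilde s-s_0$ on entering the $j$-th disc. Up to $O(\Omega^{-2}\ln\Omega)$, it is a linear combination of the earlier increments (17). Integrating (8) for $J=s$ and using (14), we get

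$$s-s_0=\sigma_j+\Omega^{-3/2}Q+O\big(\Omega^{-1}|s_0|+\Omega^{-2}\ln\Omega\big),$$

$$Q=2\tau^{1/2}\partial^{-1}Y-\tau^{-1/2}\partial^{-2}Y-\frac12\int_{-\infty}^\tau\tau'^{-3/2}\partial^{-2}Y\,d\tau' .$$

By (15),

$$w^{-3}=s_0^{-3/2}-\tfrac32s_0^{-5/2}(s-s_0)+O(\Omega^{-2}|s_0|^{-5/2}),\qquad w^{-2}=s_0^{-1}+O(\Omega^{-1}|s_0|^{-3/2}).$$

Insert these expansions in (13) with $J=E$, and replace $X$ by $x_j$. By (12), the errors integrate to $O(\Omega^{-1/2}\ln\Omega)$.

In the term $H^E/w$, and outside the discs, replace the solution by Γ. The integrated error is $O(\Omega^{-1}\ln\Omega)$. The θ-mean of the resulting integrand contributes a constant independent of φ. Its oscillating part contributes $O(\Omega^{-1/2})$, by one integration by parts. Therefore

$$\Omega^2R=\text{const}+\sum_j\int\Big[\tfrac38\tau^{-5/2}\big(Q+\Omega^{3/2}\sigma_j\big)-\tfrac12\tau^{-1}Y\Big]\partial^{-2}B^E\,d\tau+O(\Omega^{-1/2}\ln\Omega). \tag{19}$$

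The φ-dependent integrals in (19) may be extended to the whole horizontal line, with error $O(\Omega^{-1})$.

Up to the stated error, the term containing $\sigma_j$ is a product of two factors with only positive harmonics. It has no first harmonic. In the other terms, the pair $B^E_k,Y_l$ produces the harmonic $k+l$. By (5), $k+l=1$ forces $(k,l)=(2,-1)$. By (A.3), the first harmonic of $\Omega^2R$ is thus

$$\frac{i\pi}{\sqrt2}\sum_jB_2^E\,Y_{-1}\,e^{i\theta_j}+O(\Omega^{-1/2}\ln\Omega). \tag{20}$$

*Step 5: solving $G=0$.* On the disc $|b-b_*|\le c/\Omega$, Cauchy's estimates cost a factor Ω for each $b$-derivative. Eqs. (16) and (18) first give $I(\Psi-b_*)=\Omega^{-3/2}G_1+O(\Omega^{-2}\ln\Omega)$. Substituting this back gives

$$I(\Psi-b_*)=\Omega^{-3/2}G_1+\frac{G_1\,\partial_bG_1}{I\,\Omega^3}+R+O(\Omega^{-5/2}\ln\Omega),$$

with the right side evaluated at $b_*$. The product $G_1\partial_bG_1$ has no first harmonic. From (5) and (6),

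$$B_1^E=\frac{i\ell_j(q_jg_j+3a)}{\kappa_j},\qquad B_2^E=-\frac34\ell_j\kappa_jg_j^2,\qquad Y_{-1}=\frac{3i}4\kappa_jg_j .$$

Inserting these values in (17) and (20), and using $\kappa_j^2=-2\mu$, gives (11).

The discs and charts persist under small changes of the parameters, and we used only $\operatorname{Im}u_j\ge\rho$. This proves the uniformity. ∎

Suppose $(f,a)\ne(0,0)$. The two coefficients in the bracket of (11) cannot both vanish, because $g_j=0$ implies $a\ne0$. Hence

$$|\Psi_1|=\Omega^{-n}e^{-\rho\Omega}\big(|\Sigma(\Omega)|+o(1)\big),\qquad n\in\{3/2,\,2\},$$

where Σ is a nonzero trigonometric sum with the distinct frequencies $\operatorname{Re}u_j$.

This sum has positive mean square, so the order $\Omega^{-n}e^{-\rho\Omega}$ is attained on a set of frequencies of positive lower density. By analyticity, $\Psi_1\ne0$ for all large Ω outside a discrete set. For these Ω, all but finitely many $b$ in the window give transverse homoclinic orbits. The Smale–Birkhoff theorem [15] then gives a horseshoe.

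### 3.3 Weak dissipation, uniformly in the frequency

Put $\varepsilon=|\mu|+|\beta|+|k_1|+|k_2|$ and

$$A^\pm=\pm\sqrt2\,\pi\Omega F\operatorname{sech}\frac{\pi\Omega}2-\pi\Omega^2\alpha\operatorname{csch}\frac{\pi\Omega}2 .$$

**Theorem 2.** *Fix $K,\Omega_0>0$ and $0<\rho'<\pi/2$. Suppose $\Omega\ge\Omega_0$, $|F|\le K\Omega$, $|\alpha|\le K$, and $\varepsilon+\eta/\Omega$ is small. Then, uniformly and in $C^2(\mathbb R)$,*

$$\frac43\Psi^\pm(\varphi)=\mu\Big(\frac{16}{35}+\frac{2F^2}{\Omega^2}\Big)\mp\frac{\sqrt2\pi}4k_1+A^\pm\sin\varphi+O\Big(\varepsilon^2+\frac{\varepsilon\eta}\Omega+\eta^2e^{-\rho'\Omega}\Big). \tag{21}$$

*Proof.* For $\varepsilon=a=b=0$ and every $f$, the field $V$ is the Duffing field, with loops $x_h=\pm\sqrt2\operatorname{sech}u$. For small $\delta_0$, Proposition 3 therefore applies on the complex polydisc

$$|f|\le\min(2K,\delta_0\Omega),\qquad |a|,|\mu|,|\beta|,|k_1|,|k_2|\le\delta_0 .$$

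Since $a^2\le K\eta/\Omega$, our parameters lie in the polydisc of half this size.

For $\varepsilon=0$ we have $b_*=0$. Cauchy's estimate applied to (7) gives

$$\Psi=b_*+\Psi|_{\varepsilon=0}+O(\varepsilon\eta\Omega^{-2}).$$

The parameter $a$ enters (3) only through $af$ and $a^2$. So the autonomous Melnikov formula and (A.4) give

$$\tfrac43b_*^\pm=\mu\big(\tfrac{16}{35}+2f^2\big)\mp\tfrac{\sqrt2\pi}4k_1+O(\varepsilon^2+\varepsilon|a|\eta),\qquad |a|\le K/\Omega .$$

Now let $\varepsilon=0$. The part of Ψ linear in $(f,a)$ is found by multiplying the variational equation by $y_h$ and integrating. By (A.5), it equals $\frac34A^\pm\sin\varphi$.

By (7), the zero-mean part of Ψ is $O(e^{-\rho'\Omega})$ in $C^2(\mathbb R)$ on the whole polydisc. By Cauchy's estimate, it differs from its linear part by $O(\eta^2e^{-\rho'\Omega})$.

Finally, time reversal changes $b$ into $-b$ when $\varepsilon=0$. Hence $\max\Psi+\min\Psi=0$, and the mean of Ψ is also $O(\eta^2e^{-\rho'\Omega})$. ∎

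For $b=\mu$, and within the error in (21), a primary homoclinic orbit exists if and only if

$$\left|\mu\Big(\frac{92}{105}-\frac{2F^2}{\Omega^2}\Big)\pm\frac{\sqrt2\pi}4k_1\right|\le|A^\pm|. \tag{22}$$

At fixed Ω and small $F$, the term $2F^2/\Omega^2$ is negligible and (22) is the Melnikov criterion. Even there it corrects the arXiv version of [1]. The condition on μ is two-sided, and the factors $23/70$ and $1/2$ in the two forcing terms of [1] should be absent.

## 4. Bifurcation analysis, critical amplitudes and fractal basins

We first exclude homoclinic orbits with several loops.

**Lemma 4.** *Assume either (H), with all parameters in a compact set and Ω large, or the hypotheses of Theorem 2 with $b$ small. If $b$ lies above the window of a well, the unstable branch entering that well never meets the stable manifold. If $b$ lies above both windows, or below both, the saddle orbit has no homoclinic orbit of any kind.*

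*Proof.* First let $b$ be close to $b_*$. At each phase, follow the unstable and stable branches to their crossings of $y=0$ near $\Gamma(0)$. Since $b>\max\Psi$, the unstable crossing is the inner one at every phase. The two arcs and the segment between the crossings bound a domain. The arcs are invariant, and the flow crosses the segment inward. So the rest of the unstable branch stays in this open domain, which is disjoint from the local stable manifold.

Now let $b-b_*$ be bounded away from zero. On the loop Γ of the value $b_*$, the outward normal component of $V$ is a positive multiple of $-(b-b_*)y^2$. Both saddle eigenvalues decrease with $b$. Thus the corner of Γ contains the new unstable direction in its interior and excludes the new stable direction.

Remove a small triangle from this corner by cutting parallel to the new stable direction. We obtain a compact region $\mathcal R$ that avoids the saddle and is mapped into its interior by the flow of $V$. For times in $[1,2]$, the last property persists for the forced flow by (9). The unstable branch enters $\mathcal R$ and is trapped there.

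The case of $b$ below both windows follows by time reversal. ∎

Let $F_{cr}$ be the least $F\ge0$ for which the saddle orbit has a homoclinic orbit.

**Corollary 5 (range of validity of the Melnikov threshold).** *Let $b=\mu$ and $\alpha=0$. Let $(\mu,\beta,k_1,k_2)\to0$ along a ray on which $L=\frac{92}{105}|\mu|-\frac{\sqrt2\pi}4|k_1|>0$. Put $\Omega_\varepsilon=\frac2\pi\ln\frac1\varepsilon$ and fix $0<\delta<1$. Then, uniformly in each range,*

$$F_{cr}\sim\begin{cases}\dfrac{L\cosh(\pi\Omega/2)}{\sqrt2\,\pi\Omega},&\Omega_0\le\Omega\le(1-\delta)\Omega_\varepsilon,\\[3mm]\Omega\sqrt{\dfrac L{2|\mu|}},&\Omega\ge(1+\delta)\Omega_\varepsilon .\end{cases}$$

*Proof.* At $F=0$, the value $b$ lies on the same side of both windows. By Lemma 4, $F_{cr}$ is the first amplitude at which it reaches one of them. Consider $F$ up to twice the claimed value, and take $\rho'$ close to $\pi/2$.

In the first range, $\eta\le C\varepsilon e^{\pi\Omega/2}\le C\varepsilon^\delta$. Hence $\mu f^2=o(\varepsilon)$, and

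$$\eta^2e^{-\rho'\Omega}\le C\varepsilon^{2-(1-\delta)(2-2\rho'/\pi)}=o(\varepsilon).$$

In the second range, $A^\pm$ and $e^{-\rho'\Omega}$ are $o(\varepsilon)$. In both ranges the error in (21) is $o(\varepsilon)$, and (22) gives the result. ∎

For the oscillator of [2], the linear law holds at every damping strength.

**Corollary 6.** *Let $b=\mu\ne0$ be arbitrary, and let $\beta=k_1=k_2=\alpha=0$. There is a number $f_*=f_*(\mu)>0$, with $\frac13<f_*^2<\frac23$, that has the following property. Fix $K\ge1$. For large Ω and $0\le F\le K\Omega$, the saddle orbit has a homoclinic orbit if and only if $F_-\le F\le F_+$, where $F_\pm=f_*\Omega+O(\Omega^{-1})$ and*

$$F_+-F_-=\frac{3\pi f_*^2}{2\sqrt2\,I\,\Omega}\Big|\sum_j\ell_je^{i\Omega u_j}\Big|+O\big(\Omega^{-3/2}\ln\Omega\;e^{-\rho\Omega}\big). \tag{23}$$

*For large Ω outside a discrete set, $F_-<F_+$, and all but finitely many amplitudes in this interval give a horseshoe. As $\mu\to0$, $f_*^2\to46/105$.*

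*Proof.* Here (H) holds for all $f$, and (3) depends on $b$ and $f$ only through $r=b-\frac32\mu f^2$. So $b_*^\pm=\mu(\sigma+\frac32f^2)$, where σ and Γ do not depend on $f$.

Along Γ, the energy $\mathcal H=y^2/2-x^2/2+x^4/4$ obeys $\dot{\mathcal H}=\mu y^2(y^2-\sigma)$. Integration gives $\sigma=\int y_h^4/\int y_h^2>0$, which tends to $12/35$ as $\mu\to0$.

Suppose $\sigma\ge1/2$, and reverse time if necessary so that $\mu>0$. The energy becomes negative as Γ leaves the saddle. Since $y^2<1/2$ where $\mathcal H<0$, it can never increase again. This is impossible on a loop, so $0<\sigma<1/2$. Put $f_*^2=\frac23(1-\sigma)$.

The symmetry $(x,\theta)\mapsto(-x,\theta+\pi)$ makes the two windows equal. By Lemma 4, a homoclinic orbit exists exactly when $\Psi(\varphi;f)=\mu$ for some φ. By (7), this equation has a unique solution $f(\varphi)=f_*+O(\Omega^{-2})$ in $[0,K]$, at which $\partial_f\Psi=3\mu f_*+O(\Omega^{-2})$.

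Dividing the width in Theorem 1 by $3|\mu|f_*$ and multiplying by Ω gives (23). The claim about horseshoes follows from the analyticity of $f(\varphi)$ in φ and Ω. ∎

In this case $q=a=0$, so the first term in the bracket of (11) vanishes. The splitting is then of third order in the forcing. A first-order Melnikov calculation would miss it, even if performed along the exact dissipative loop.

We finally turn to the basins.

**Corollary 7.** *Assume (H), $(f,a)\ne(0,0)$ and $b_*^+\ne b_*^-$. Take Ω large and outside a discrete set. For all but finitely many $b$ in the upper window, the set of initial conditions captured by the trapping region of the other well has a boundary of Hausdorff dimension greater than one.*

*Proof.* Let $\mathcal B$ be the set of points of the stroboscopic section whose solutions enter the interior of the region $\mathcal R$ of the other well, constructed in Lemma 4. It is open and invariant. It meets the unstable manifold of the saddle and avoids the stable manifold.

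By the inclination lemma, $\partial\mathcal B$ contains the stable manifold, and hence its closure. By Theorem 1 and the discussion following it, the saddle belongs to a horseshoe. The closure of its stable manifold contains the local stable set of that horseshoe. For a smooth surface diffeomorphism, this set has dimension $1+d^u$ with $d^u>0$ [15, Ch. 4]. ∎

The condition $b_*^+\ne b_*^-$ holds, for example, for all $\mu\ne0$ and $k_1\ne0$ when $\beta=k_2=a=0$. Indeed, the two values agree at $k_1=0$, and $\partial b_*^\pm/\partial k_1=-I^{-1}\int m\,x_hy_h^2\,du$ has sign ∓.

## 5. Conclusion

We have extended the homoclinic criterion for the two-well Modified Rayleigh–Duffing oscillator to unbounded frequencies and, at high frequency, to damping of any strength. Fast forcing acts through the cubic term and shifts the linear damping. As a result, the exponential Melnikov threshold gives way to a linear one at $\Omega\approx\frac2\pi\ln\frac1\varepsilon$. The width of the homoclinic window is given by Eq. (11). The coefficients β and $k_2$, which are absent from the classical Melnikov function, enter its leading term.

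These results concern homoclinic orbits of the saddle and the horseshoes they create. They do not assert the existence of a chaotic attractor. The constants $u_j$, $\ell_j$ and $I$ are determined by the autonomous loop but are not given in closed form. We have not excluded a discrete set of frequencies at which the window closes.

## Appendix A

All τ-integrals run from left to right along a horizontal line in $\operatorname{Im}\tau<0$. In this appendix Γ denotes Euler's gamma function. For real $k\ne0$ and $n>0$, Hankel's formula gives

$$\int\tau^{-n}e^{ik\tau}d\tau=\frac{2\pi\,i^nk^{n-1}}{\Gamma(n)}\quad(k>0),\qquad \int\tau^{-n}e^{ik\tau}d\tau=0\quad(k<0). \tag{A.1}$$

The case $n=3/2$ yields (17).

For (20), replace $Y$ by $e^{-i\tau}$ and $B^E$ by $e^{2i\tau}$. Then

$$Q=(2i\tau^{1/2}+\tau^{-1/2})e^{-i\tau}+\frac12\int_{-\infty}^\tau\tau'^{-3/2}e^{-i\tau'}d\tau' .$$

Insert the representation $\tau^{-3/2}=\frac{i^{3/2}}{\Gamma(3/2)}\int_0^\infty v^{1/2}e^{-iv\tau}dv$ and use (A.1). This gives

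$$\begin{aligned}\mathcal K&=\int\tau^{-5/2}e^{2i\tau}\int_{-\infty}^\tau\tau'^{-3/2}e^{-i\tau'}d\tau'\,d\tau\\&=\frac{16i}3\int_0^1\frac{v^{1/2}(1-v)^{3/2}}{1+v}\,dv=\frac{16\pi i}3\Big(\frac{23}8-2\sqrt2\Big).\end{aligned} \tag{A.2}$$

The last step uses $\int_0^1\frac{\sqrt{v(1-v)}}{1+v}dv=\pi(\frac32-\sqrt2)$ and $\int_0^1\sqrt{v(1-v)}\,dv=\frac\pi8$.

By (A.1), $\int\tau^{-n}e^{i\tau}d\tau$ equals $2\pi i$, $-2\pi$ and $-\pi i$ for $n=1,2,3$. Therefore

$$\begin{aligned}&\int\Big[\frac38\tau^{-5/2}Q-\frac{e^{-i\tau}}{2\tau}\Big]\Big(-\frac{e^{2i\tau}}4\Big)d\tau\\&\qquad=-\frac14\Big[\frac38\Big(-5\pi i+\frac{\mathcal K}2\Big)-\pi i\Big]=\frac{i\pi}{\sqrt2}.\end{aligned} \tag{A.3}$$

For the Duffing loops $x_h=\pm\sqrt2\operatorname{sech}u$, $y_h=\dot x_h$, the substitution $v=\tanh u$ gives

$$\int y_h^2\,du=\frac43,\qquad\int y_h^4\,du=\frac{16}{35},\qquad\int x_hy_h^2\,du=\pm\frac{\sqrt2\pi}4. \tag{A.4}$$

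The integrals of $q(x_h)y_h$ and $q(x_h)y_h^3$ vanish by parity. The Fourier transforms of $\operatorname{sech}u$ and $\operatorname{sech}^2u$ are $\pi\operatorname{sech}(\pi\Omega/2)$ and $\pi\Omega\operatorname{csch}(\pi\Omega/2)$. An integration by parts therefore gives

$$\int y_h(F-\alpha x_h)\cos(\Omega u+\varphi)\,du=\Omega\int\Big(Fx_h-\frac\alpha2x_h^2\Big)\sin(\Omega u+\varphi)\,du=A^\pm\sin\varphi. \tag{A.5}$$
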